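\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[proposition]{Problem}

\newcommand{\Kh}{\mathit{Kh}}
\newcommand{\CKh}{\mathit{CKh}}
\newcommand{\Kob}{\operatorname{Kob}}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\calA}{\mathcal A}
\newcommand{\calE}{\mathcal E}
\newcommand{\out}{\mathrm{out}}

\title{Khovanov's homology for nearby cobordisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The map that a tangle cobordism induces on Khovanov complexes is known to be invariant, up to sign and homotopy, under smooth isotopy. We show that it is locally constant in the $C^0$ topology. In fact, a cobordism may be traded for any other of the same topological type and boundary inside its tubular neighbourhood. This holds over the integers, in Bar-Natan's category of pictures, and for non-orientable cobordisms as well. The proof writes the effect of the trade as a Lefschetz number and computes that number with the $E(-1)$ spectral sequence. The analogous statement for two parallel sheets is false.
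\end{abstract}

\section{Introduction}

Two maps into a compact manifold that are uniformly close induce the same map on homology, however differently they wiggle. Khovanov homology has induced maps too, and one may ask how much wiggling these tolerate.

The basic answer is the functoriality theorem of Jacobsson~\cite{Ja}, Khovanov~\cite{Kh2} and Bar-Natan~\cite{BN}. In the form of \cite[Theorem~5]{BN}, it says that the chain map $\Kh(C)$ of a tangle cobordism $C$ depends, up to sign and homotopy, only on the smooth isotopy class of $C$. Equivalently, $\Kh(C)$ is a locally constant function of $C$ in the $C^1$ topology. Our purpose is to replace $C^1$ by $C^0$, for all cobordisms, orientable or not (Theorems~\ref{thm:C0} and~\ref{thm:tube}).

The difference is large. Every $C^0$ neighbourhood of $C$ contains all local knottings of $C$, all rim surgeries along all curves in $C$, and re-embeddings spread over the whole surface. Some of these are exotic copies of $C$, which perturbed knot Floer homology tells apart~\cite{JMZ}.

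Functoriality has been improved in several ways since~\cite{BN}. The sign was removed~\cite{CMW,Bl}, the ambient space became $S^3$~\cite{Mo}, and non-orientable cobordisms were admitted~\cite{Ba,LS,LLS}. Less is known about weakening the isotopy. Closed surfaces are seen only through their genus~\cite{Ra1,Ta}, even when they link other components~\cite{GL}. Closest to us are Ren and Zhan~\cite{RZ}, who answered a question of Hayden and Sundberg~\cite{HS} by showing that a local annulus replacement, and in particular a rim surgery, does not change the Khovanov map. Proposition~\ref{prop:one} below replaces their annulus by an arbitrary surface with boundary.

It is natural to hope for more: that inside a tubular neighbourhood any homotopy is harmless, with any number of sheets. We show that this fails for two sheets over a M\"obius band (Theorem~\ref{thm:two}).

\subsection{Executive summary}

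\subsubsection{Where a trace comes from}
The tubular neighbourhood of a surface $S$ with boundary is a ball with $1$--handles. A competing surface $P$ cuts the cocores of these handles in tangles. As $P$ runs along a handle it takes a trace over the complex of the corresponding tangle, and a filtration argument shows that the rest of the cobordism does not interfere. For degree reasons the map of $P$ is then an integer $c$ times the map of $S$, and $c$ is a kind of Lefschetz number.

That $1$--handles take traces is an idea of Rozansky~\cite{Ro}, developed in~\cite{Ma,RSWWZ}. Filtering the third Reidemeister move comes from the proof of the sweep-around property in~\cite{Mo}.

\subsubsection{How we compute it}
If $S$ is orientable, Lee's deformation could be used to find $c$. If $S$ is not, its class in Lee's theory is zero, and the trace acquires signs because the monodromy negates the dot. These turn out to be just the signs compatible with a different deformation, the $E(-1)$ spectral sequence of Rasmussen~\cite{Ra2} in Ballinger's integral form~\cite{Ba}. Its limit sees only abstract surfaces, and there $c=\pm1$ is visible.

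\subsection{The plan}
Section~\ref{sec:frame} fixes conventions and states the theorems. Section~\ref{sec:trace} proves the trace formula. Section~\ref{sec:deform} lifts cobordism maps to two deformations, one that disposes of closed components and one that computes $c$. Sections~\ref{sec:one} and~\ref{sec:two} treat one sheet and two sheets, and Section~\ref{sec:odds} collects some remarks.

\section{A frame for our cobordisms}\label{sec:frame}

\subsection{Preliminaries}

We use the notation of~\cite{BN}. Cobordisms live in $D\times(-\epsilon,\epsilon)\times[0,1]$, whose factors we call the \emph{plane}, the \emph{height} and the \emph{time}. They are smooth, are products near the boundary, and need not be orientable. The complex $\Kh(T)$ lies in $\Kob$, whose flat cobordisms we take to be abstract surfaces as in \cite[Section~11.3]{BN}. An orientation of $T$ affects $\Kh(T)$ only through an overall shift, which we mostly ignore. We write $f\doteq g$ if $f$ is homotopic to $\pm g$.

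We rely on two facts from~\cite{BN}.
\begin{itemize}
\item[(F1)] Isotopic cobordisms satisfy $\Kh(C)\doteq\Kh(C')$, and $\Kh$ respects vertical and planar composition \cite[Theorem~5]{BN}. Orientations are not needed for this; see \cite[Proposition~3.7]{LS} and~\cite{LLS}. For given ends, the bidegree of $\Kh(C)$ is determined by the Euler characteristic and the normal Euler number of $C$.
\item[(F2)] Any two degree $0$ homotopy equivalences between the two sides of an $R3$ move agree up to sign and homotopy \cite[Lemmas~8.6--8.9]{BN}.
\end{itemize}

\subsubsection{Dots}
We compute in the universal dotted theory~\cite{Kh3} over $R=\bbZ[h,t]$, where $\deg h=-2$ and $\deg t=-4$. A dot $x$ has degree $-2$ and satisfies $x^2=hx+t$. A sphere is $0$, a dotted sphere is $1$, and a neck may be cut at the price of a factor $x_1+x_2-h$. A circle gets the algebra $A=R[x]/(x^2-hx-t)$, and a link diagram $L$ gets a complex $\CKh(L)$ with homology $\Kh(L)$. A \emph{surface in $B^4$} is a cobordism $\Sigma$ from $\emptyset$ to some $L$. It has a class $[\Sigma]\in\Kh(L)$, defined up to sign.

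Shade a link diagram like a checkerboard, with the unbounded region white. For a locally oriented point $p$, let $X_p=x_p$ if the shaded side is on the left, and $X_p=h-x_p$ otherwise. Reversing the local orientation turns $X$ into $h-X$. Let $p$ and $q$ lie on one strand just before and after a crossing $c$, and let $\xi_c$ be the saddle at $c$ run backwards, with its usual cube sign. Neck cutting gives
\begin{equation}\label{eq:slide}
 d\xi_c+\xi_cd=x_p+x_q-h=\pm(X_p-X_q).
\end{equation}
So $X_p$ slides through crossings up to homotopy. It also commutes with every move that takes place away from $p$. Hence locally oriented dots slide along a cobordism, and in particular they can be slid out of the region of any movie move.

Therefore (F1) holds for cobordisms carrying such dots, with a sign that does not depend on the dots. It follows that the sphere relations apply to any sphere that bounds a $3$--ball disjoint from the rest of the surface. Likewise we may compress along any disk, at the price of $\pm(X_1+X_2-h)$.

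\subsubsection{Back to the undotted category}
The next lemma returns us to $\Kob$. The way it removes dots is due to Naot~\cite{Na}; see also~\cite{KWZ}.

\begin{lemma}\label{lem:local}
Suppose that cobordisms $C$ and $C'$ agree outside an interior $4$--ball $B$ and meet $\partial B$ transversally in a non-empty link $L$. If $[C\cap B]=\pm[C'\cap B]$ in $\Kh(L)$, then $\Kh(C)\doteq\Kh(C')$ in $\Kob$.
\end{lemma}

\begin{proof}
Pull $B$ to the beginning of time along an arc that misses the surfaces. Both movies then start by creating $L$ in an empty region of the plane, and they continue identically. By (F1) it suffices to compare these first parts.

Cut $L$ at a base point to get a two-ended tangle $T$. Each of the two surfaces is a birth followed by the closure of a cobordism from the trivial arc $|$ to $T$. Call these cobordisms $W$ and $W'$. In the dotted theory, closing up and precomposing with a birth identifies the complex of morphisms from $|$ to $\Kh(T)$ with $\CKh(L)$. So $\Kh(W)\doteq\Kh(W')$ in the dotted theory.

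Every flat cobordism between two-ended smoothings has a marked component, the one containing a chosen vertical boundary line. Replace each dot by a tube to the marked component, replace $h$ by a handle on that component, and replace $t$ by $0$. This respects the dotted relations; neck cutting becomes the four tube relation with two sites on the marked component. We get an additive functor to the undotted category which fixes undotted cobordisms. Apply it to the homotopy.
\end{proof}

\subsection{Statement}

Call two cobordisms \emph{$C^0$--isotopic} if they are joined by a path of embeddings, fixed on the boundary and continuous in the $C^0$ topology, each of which is a smooth cobordism.

\begin{theorem}\label{thm:C0}
Among smooth cobordisms with a given boundary, orientable or not, the class of $\Kh(C)$ in $\Kob_{/\pm h}$ is locally constant in the $C^0$ topology. Hence the canopoly morphism of \cite[Theorem~5]{BN} descends to cobordisms modulo $C^0$--isotopy.
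\end{theorem}

An embedding that is $C^0$--close to $C$ carries each component of $C$ into the tubular neighbourhood of that component. So Theorem~\ref{thm:C0} follows from the next statement, in which nothing needs to be small.

\begin{theorem}\label{thm:tube}
Let $C$ be a cobordism with components $C_j$, and let $N_j$ be disjoint tubular neighbourhoods of the $C_j$. Let $C'\subset\bigcup_jN_j$ be a cobordism with $\partial C'=\partial C$, such that each $C'\cap N_j$ is homeomorphic to $C_j$. Then $\Kh(C')\doteq\Kh(C)$ in $\Kob$.
\end{theorem}

Here $C'$ follows $C$ with a single sheet along the boundary. That restriction cannot be dropped.

\begin{theorem}\label{thm:two}
There are a M\"obius band $S$ in the interior of $B^4$, a tubular neighbourhood $N$ of $S$, and two oriented annuli in $B^4$ with the following properties. They agree outside $N$, they meet $\partial N$ in two parallel copies of $\partial S$, and they are homotopic rel boundary inside $N$. Yet their classes in ordinary integral Khovanov homology differ, even up to sign.
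\end{theorem}

\section{Taking a trace}\label{sec:trace}

\subsection{Folding and passing}

Let $T$ be a tangle diagram in a half-plane, possibly with ends on the edge of the half-plane. Let $\bar T$ be its reflection in that edge. Turn the half-plane about its edge, through the future, until it reaches the opposite half-plane. Then $T$ sweeps out a cobordism from $T\cup\bar T$ to a family of parallel arcs, which we call the \emph{fold} of $T$.

A state (complete smoothing) of $T\cup\bar T$ is \emph{diagonal} if it is symmetric under the reflection. Reflection exchanges $0$-- and $1$--smoothings, so exactly half the smoothings of a diagonal state are $1$--smoothings. We write $T_s$ for $T$ smoothed according to $s$.

\begin{lemma}\label{lem:fold}
The fold has a movie made of saddles, deaths and $R2$ cancellations. The map of this movie vanishes on non-diagonal states, and on a diagonal state $s$ it is $\pm$ the fold of $T_s$. The same holds with time reversed.
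\end{lemma}

\begin{proof}
Read $T$ outward from the edge. Each critical point meets its mirror image in a saddle or a death, and each crossing cancels against its mirror image. The $R2$ map of \cite[Section~4.3]{BN} has just two non-zero components: the identity, and a saddle together with a death. Up to sign, these are the folds of the two smoothings of a crossing.
\end{proof}

\begin{lemma}\label{lem:pass}
Let a strand pass entirely over, or entirely under, a tangle diagram $T$. Up to sign and homotopy, the induced map never changes a $1$--smoothing of $T$ into a $0$--smoothing. Its block that preserves a state $s$ of $T$ is $\doteq$ the map of the same passage across $T_s$.
\end{lemma}

\begin{proof}
The passage consists of $R2$ moves, which do not involve the crossings of $T$, and of one $R3$ move for each crossing $c$ of $T$. Each side of such an $R3$ move is the cone of the saddle at $c$.

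Let $\phi_0$ and $\phi_1$ be the maps that pass the strand across the two smoothings of $c$. By (F1) they commute with the saddle up to sign and homotopy. The homotopy completes $\phi_0$ and $\pm\phi_1$ to a triangular map of cones. This map is a degree $0$ homotopy equivalence, so by (F2) we may use it as the $R3$ map.
\end{proof}

\subsection{The trace formula}\label{subsec:trace}

Let $M$ be an orientable $3$--dimensional handlebody, with a $0$--handle $M_0$ and $1$--handles $D_i\times[-1,1]$ for $1\le i\le k$. Embed $M\times I$ in the interior of $B^4$. Let $\Sigma$ be a surface in $B^4$, with boundary $L$, which meets $\partial(M\times I)$ transversally in a link lying in $\partial M\times\{\frac12\}$.

After an isotopy, $\Sigma$ meets the $i$th thickened handle in $T_i\times[-1,1]$, for some tangle $T_i\subset D_i\times I$. Put $P_0=\Sigma\cap(M_0\times I)$. Its boundary $L_0$ has a diagram on $\partial M_0$ whose crossings all lie in the feet of the handles. One foot of the $i$th handle shows $T_i$, and the other shows $\bar T_i$. The rest of $\Sigma$ is a cobordism $\Sigma^{\out}$ from $L_0$ to $L$.

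For a state $s$ of $L_0$, let $w_i(s)$ be the number of $1$--smoothings in $T_i$ and $\bar T_i$, minus the number of crossings of $T_i$. Call a chain \emph{balanced} if it is supported on states with $\sum_iw_i=0$. Call $s$ \emph{diagonal} if it is diagonal on every pair of feet. For diagonal $s$, let $\Sigma_s^{\out}$ be the result of replacing each $T_i\times[-1,1]$ in $\Sigma^{\out}$ by $T_{i,s}\times[-1,1]$.

\begin{proposition}\label{prop:trace}
There are signs $\epsilon_s$ such that, for every balanced cycle $y=\sum_sy_s$ in $\CKh(L_0)$,
\[
 \Kh(\Sigma^{\out})[y]=\sum_{s\text{ diagonal}}\epsilon_s\,\Kh(\Sigma_s^{\out})[y_s]
 \qquad\text{in }\Kh(L).
\]
\end{proposition}

\begin{proof}
We first put $M\times I$ in a good position. Pull $M_0\times I$ to the beginning of time, making $I$ a short interval of heights. The movie then begins with that of $P_0$, and at some moment the whole frame is $L_0$.

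Arcs do not knot in dimension four. Both framings of an arc can be obtained by twisting the cross-section $D_i$, because $\pi_1SO(2)\to\pi_1SO(3)$ is onto. So we may assume that all of $M$ lies in $\text{plane}\times\text{time}$, with $I$ as the height. We may also assume that the core of each handle rises from its two feet to a single maximum, near which $\Sigma$ is the fold of $T_i$.

Shrink each $T_i$ towards the centre of $D_i$. The movie of $\Sigma^{\out}$ now shows $2k$ small disks, the \emph{slots}, carrying the $T_i$ and $\bar T_i$ around the plane. In $\text{plane}\times\text{time}$, the cores meet the projections of the other sheets of $\Sigma$ transversally in finitely many points. So every scene is of one of three kinds:
\begin{enumerate}
\item a planar isotopy, or an elementary move away from the slots;
\item a strand passing over or under a slot;
\item the fold of a pair of slots.
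\end{enumerate}
Scenes of the first kind preserve the states of the slots. By Lemma~\ref{lem:pass}, scenes of the second kind can only change $0$--smoothings in a slot into $1$--smoothings. By Lemma~\ref{lem:fold}, the $i$th fold kills every state that is not diagonal on the $i$th pair, and in particular every state with $w_i\ne0$.

Expand the composite as a sum over sequences of states of the slots. If a sequence starting at $s$ contributes, then $w_i(s)\le0$ for all $i$. For a balanced chain this forces $w_i(s)=0$ for all $i$. Then no smoothing ever changes, and $s$ is diagonal. By the same two lemmas, the composite of the blocks along this constant sequence is $\doteq\Kh(\Sigma_s^{\out})$.
\end{proof}

\section{Two deformations}\label{sec:deform}

\subsection{Movies with few kinds of scenes}

We would like to lift cobordism maps to deformed complexes without computing any Reidemeister maps. An \emph{insertion} places, in an empty region of the plane, a diagram $U$ of an unlink whose components lie at different heights, and fills it with its standard disks. The homology $\Kh(U)$ is concentrated in one homological degree. The class of the disks generates its top quantum degree.

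\begin{lemma}\label{lem:movies}
Every cobordism has a movie made of planar isotopies, saddles, deaths, insertions and $R2$ cancellations. The inverse of an $R2$ cancellation is isotopic to an insertion followed by saddles.
\end{lemma}

\begin{proof}
A birth is an insertion. For a Reidemeister move $T\to T'$, draw $T$ with all its legs pointing down. Insert above it the closed diagram formed by $\bar T$ and $T'$, and then fold $T$ against $\bar T$. The result is the cobordism of the move with a zigzag in it, so it is isotopic to that cobordism. Now apply Lemma~\ref{lem:fold}. If $T$ consists of two crossingless arcs, the fold uses only saddles.
\end{proof}

So if saddles, deaths and insertions lift to a deformation, then every cobordism map lifts to a \emph{zigzag} of chain maps. The backward arrows of the zigzag lift isomorphisms of Khovanov homology.

\subsection{Closed components}

The following proposition extends results of~\cite{Ra1,Ta,GL} to our coefficients and to non-orientable surfaces. The method is that of Gujral and Levine~\cite{GL}, based on the deformation of Batson and Seed~\cite{BS}.

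\begin{proposition}\label{prop:closed}
\begin{enumerate}
\item If $\Sigma$ and $F$ are disjoint surfaces in $B^4$ and $F$ is closed, then $[\Sigma\cup F]=\pm[F]\,[\Sigma]$.
\item A connected surface bounded by the unknot has class $\pm(2x-h)^g\in A$ if it is orientable of genus $g$, and class $0$ if it is not orientable. Hence, up to sign, the value $[F]\in R$ of a connected closed surface depends only on its topological type.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Paint $F$ red. In each frame, orient the red components arbitrarily. For each passage of a red strand through a crossing $c$, take the operator $\pm\xi_c$ whose commutator with $d$ is $X_{\mathrm{in}}-X_{\mathrm{out}}$, as in~\eqref{eq:slide}. Let $\Xi$ be the sum of these operators.

The sign of a passage does not depend on the direction of travel, and the two strands at a crossing have opposite signs. So only \emph{mixed} crossings, those with exactly one red strand, contribute to $\Xi$. The commutators telescope, so $d\Xi+\Xi d=0$. Also $\Xi^2=0$, since the $\xi_c$ anticommute. Thus $d+y\Xi$ is a differential on $\CKh[y]$, where $y$ has bidegree $(2,2)$.

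Saddles and deaths commute with this differential. For an inserted diagram $U$, the $y$--adic spectral sequence collapses by parity. The deformed homology of $U$ is therefore free of rank one over $A^{\otimes n}[y]$, where $n$ is the number of components, and its homogeneous generator lifts the class of the disks. So insertions lift too. A backward arrow is a quasi-isomorphism modulo $y$, and hence is a quasi-isomorphism by the graded Nakayama lemma. The last frame $L$ has no red, so we obtain a homogeneous class $\zeta\in\Kh(L)[y]$ which reduces to $\pm[\Sigma\cup F]$ at $y=0$.

Now change mixed crossings throughout the movie so that red is always on top. This gives a movie of the same form for the split union of $\Sigma$ and $F$, and a class $\zeta'$ which reduces to $\pm[F]\,[\Sigma]$.

At a mixed crossing, the deformed complex consists of the two smoothings, joined by a saddle in one direction and by $\pm y$ times a saddle in the other. Once $y$ is inverted, rescaling one smoothing by $\pm y$ identifies this with the complex of the changed crossing. These identifications commute with dots, and up to sign with saddles and deaths. They carry the generator for an inserted $U$ to a homogeneous unit times the generator for the changed diagram, and the homogeneous units of $A^{\otimes n}[y^{\pm1}]$ are the $\pm y^m$.

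Hence $\zeta=\pm y^m\zeta'$ for some $m$, and this holds in $\Kh(L)[y^{\pm1}]\supset\Kh(L)[y]$. By (F1) the two classes have the same bidegree, so either $m=0$ or both vanish. Now set $y=0$.

(2) The ring $A\cong\bbZ[h,x]$ is a domain. If the surface is not orientable, sliding a dot around a one-sided loop shows that $2x-h$ kills its class. If it is orientable, it becomes unknotted after enough tubes are added~\cite{HK}, and each tube multiplies the class by $\pm(2x-h)$. For the last sentence, remove a disk from $F$.
\end{proof}

\subsection{The $E(-1)$ deformation}\label{subsec:E}

We recall the construction of \cite[Section~3]{Ba}. Let $L$ be a link diagram, made connected by auxiliary arcs. Give each region a variable, and let $\mathcal R(L)$ be the ring generated over $\bbZ$ by the differences of these variables. For an oriented edge $e$, let $X_e$ be the variable on its left minus the variable on its right.

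At a crossing or an auxiliary arc, with variables $r_0,\dots,r_3$ around it, put
\[
 u=r_0-r_2,\qquad w=r_1-r_3,\qquad v=r_1-r_2+r_3-r_0.
\]
The two smoothings get the rank two Koszul factorizations $K(u,vw)$ and $K(w,uv)$ of $uvw$. There is a saddle map between them in each direction, with components $\pm1$ and $\pm v$. A crossing gets the cone of a saddle map, and an auxiliary arc gets the factorization of the two strands it joins. The tensor product $\calE(L)$ of all these is a graded complex of free $\mathcal R(L)$--modules, filtered by the number of $1$--smoothings.

We use two results from \cite[Section~3.1]{Ba}.
\begin{itemize}
\item Up to filtered homotopy equivalences compatible with the edge variables, $\calE(L)$ does not depend on the auxiliary arcs.
\item If $L$ consists of $n$ disjoint circles, the homology of $\calE(L)$ is $A^{\otimes n}$ at $h=0$, with the $X_e$ acting as dots. Up to sign, the saddle maps induce multiplication and comultiplication.
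\end{itemize}

So the $E_1$ page of $\calE(L)$ is the cube $\CKh(L)|_{h=0}$, except possibly for the signs on its edges. Over $\bbZ[t]$ the composite along every square face is non-zero, and faces anticommute in both cubes. The two sign assignments therefore differ by a coboundary, and we may identify the two complexes. For the same reason, a chain map of cubes that agrees with a saddle, a death or the identity up to a sign on each state agrees with it up to a single sign.

Now give $L$ a base point, with edge variable $X_*$. Put $\bar\calE(L)=\calE(L)/(X_*)$, and let $H(L)$ be its total homology. The $E_1$ page of $\bar\calE(L)$ is the reduced complex $\overline{\CKh}(L)=\CKh(L)/(x_*,h,t)$. For oriented $L$, let $\calA(L)$ be the ring with one generator $X_c$ for each component $c$, subject to $X_c^2=0$, and to $X_c=0$ for the based component. This is the value on $L$ of the reduced TQFT of $\bbZ[X]/(X^2)$.

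\begin{proposition}\label{prop:E}
The module $H(L)$ is free of rank one over $\calA(L)$. Let $W$ be an oriented cobordism of based links, that is, of two-ended tangles. Up to sign, its map on reduced Khovanov homology is induced by a zigzag of filtered maps between the complexes $\bar\calE$, whose backward arrows are isomorphisms on $E_2$. On $H$, this zigzag induces $\pm$ the map that the reduced TQFT assigns to the abstract surface $W$.
\end{proposition}

\begin{proof}
We lift saddles, insertions and deaths to $\calE$, and then set $X_*=0$. Saddles are part of the construction: place an auxiliary arc at the site. If $U$ is placed beside an edge $e$, then
\[
 \calE(L\sqcup U)=\calE(L)\otimes_{\bbZ[X_e]}\calE(\,|\sqcup U).
\]
The $E_2$ page of the second factor lies in a single filtration degree. So the class of the disks is represented by a cycle of that filtration degree, and tensoring with this cycle lifts the insertion. If $U$ is a single circle with variable $X$, the second factor is the Koszul complex of $X^2-X_e^2$. Projecting to its homology and applying the counit lifts the death. Lemma~\ref{lem:movies} now supplies the zigzag.

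Next, cancel the entry $\pm1$ in the cone at a crossing. What remains is $K(v,uw)$, up to shift, whichever way the crossing goes. So if we forget the filtration, a crossing change induces a homogeneous $\mathcal R(L)$--linear homotopy equivalence. These equivalences commute with our lifts up to sign.

For a diagram of an unlink, $E_2$ lies in a single filtration degree, so $H$ is the reduced Khovanov homology. Every diagram becomes a diagram of an unlink after crossing changes. Hence $H(L)$ is free of rank one over $\calA(L)$, with a homogeneous generator that is unique up to sign. The same reduction shows that insertions and deaths act as units and counits, up to sign.

It remains to treat an oriented saddle $m$ that merges components $1$ and $2$, and the reverse saddle $\Delta$. Both are homogeneous and commute with the edge variables. The formula for the saddle maps gives $\Delta m=\pm v=\pm(X_1+X_2)$. In terms of the generators, $m(1)=f$ for some homogeneous $f$. The element $\Delta(1)$ is killed by $X_1-X_2$, so $\Delta(1)=f'\,(X_1+X_2)$ for some homogeneous $f'$. Thus $ff'(X_1+X_2)=\pm(X_1+X_2)$. Comparing degrees, $f$ and $f'$ are integers, and so both are $\pm1$. The argument is unchanged if one of the two components is the based one.
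\end{proof}

\section{One sheet}\label{sec:one}

\begin{proposition}\label{prop:one}
Let $S$ be a compact connected surface with non-empty boundary, and let $N$ be a disk bundle over $S$ embedded in the interior of $B^4$. Let $\Sigma$ and $\Sigma'$ be surfaces in $B^4$ that agree outside $N$ and near $\partial N$. Suppose that $\Sigma\cap N$ is the zero section $S$, and that $P=\Sigma'\cap N$ is connected with $\chi(P)=\chi(S)$. Then $[\Sigma']=\pm[\Sigma]$.
\end{proposition}

\begin{proof}
\textbf{Cutting.}\quad
The surface $S$ has the homotopy type of a graph and $N$ is orientable. So $N=M\times I$, where $M$ is the $I$--bundle over $S$ with orientable total space. Choose $k=1-\chi(S)$ disjoint arcs that cut $S$ into a disk. They give $M$ a handle decomposition, and we apply Section~\ref{subsec:trace} to $\Sigma'$.

Each $T_i$ consists of one arc $a_i$ and some closed components. The link $L_0$ consists of these closed components, their mirror images, and one \emph{main} component that runs through all the feet.

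Let $\hat P$ be $P$ cut along the arcs $a_i$ only. Every component of $\hat P$ has boundary, $\partial\hat P$ is a single circle, and $\chi(\hat P)=\chi(P)+k=1$. So $\hat P$ is a disk. Orient it. This orients $P_0$, which is $\hat P$ cut along circles, and $\chi(P_0)=1$.

The surfaces $P$ and $S$ are obtained from disks by the same boundary identifications. So there is a homeomorphism $S\to P$ that fixes the boundary and takes the cutting arcs to the $a_i$. Since $N$ is aspherical, it is homotopic rel boundary to the inclusion of $S$. Frame $\partial S$ by the $I$ direction. Relative to this framing, $P$ and $S$ have the same normal Euler number, since on passing to the orientation cover of $S$ these numbers become homological intersection numbers. That of $S$ is $0$.

Along the handles, the $I$ direction is a nowhere vanishing normal field to $P$. So the Euler number of $P_0$ relative to the blackboard framing is also $0$, which means that $L_0$ has writhe $0$. Consequently the chains of homological degree $0$ in $\CKh(L_0)$ are exactly the balanced ones. The class $[P_0]$ is represented by a cycle $z$ of bidegree $(0,1)$.

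\medskip\noindent
\textbf{The terms of the trace.}\quad
In a diagonal state $s$, the circles other than the main one come in pairs $\gamma,\bar\gamma$. Orient each pair as the boundary of the annulus that joins them along the handle. Put the base point on the main circle, outside the feet. Let $\pi_s$ be the functional on the summand of $\overline{\CKh}(L_0)$ at $s$ given by the product, over all pairs, of the form
\[
 \langle1,X\rangle=\langle X,1\rangle=1,\qquad\langle1,1\rangle=\langle X,X\rangle=0.
\]
Up to sign, $\pi_s$ does not depend on the orientations chosen for the annuli.

Let $y$ be a cycle of bidegree $(0,1)$ in $\CKh(L_0)$, and let $\bar y$ be its image in the reduced complex. Each $y_s$ is an $R$--linear combination of systems of dotted disks. Gluing such a system to the corresponding cobordism in Proposition~\ref{prop:trace} gives $\Sigma$ together with one sphere for each pair. These spheres bound balls in $M$ and may be erased, innermost first.

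A term vanishes if some sphere has no dot. If every sphere has a dot, then the quantum degree forces the coefficient to be an integer, the main disk to be undotted, and every sphere to carry exactly one dot. So Proposition~\ref{prop:trace} becomes
\begin{equation}\label{eq:tau}
 \Kh(\Sigma'^{\,\out})[y]=\tau(\bar y)\,[\Sigma],
 \qquad\text{where}\quad
 \tau=\sum_{s\text{ diagonal}}\eta_s\pi_s
\end{equation}
for certain signs $\eta_s$. In particular, $[\Sigma']=\pm\tau(\bar z)\,[\Sigma]$.

\medskip\noindent
\textbf{A model for the trace.}\quad
Cut open at the base point, $L_0$ is a row of $2k$ two-ended tangles. Choose all auxiliary arcs inside these tangles. Modulo $X_*$, the two regions flanking the row have the same variable. So $\bar\calE(L_0)$ is the tensor product of the complexes of the $2k$ tangles, and a factor does not change when its tangle is turned through $180^\circ$ in the plane.

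Reordering and turning the factors gives a filtered isomorphism
\[
 \mu\colon\bar\calE(L_0)\longrightarrow\bar\calE(L_0'),
 \qquad L_0'=T_1\bar T_1\cdots T_k\bar T_k,
\]
where in $L_0'$ each $\bar T_i$ is the reflection of its neighbour $T_i$. The map $\mu$ preserves states and the variables $X_e$ of oriented edges. On each state of the $E_1$ page it is a homogeneous isomorphism of cyclic modules, so it is the evident identification up to sign.

Let $V$ be the cobordism from $L_0'$ to the trivial arc that folds each $T_i$ against $\bar T_i$. By Lemma~\ref{lem:fold}, the map $\mu$ followed by the map of $V$ is a chain map
\[
 \tau'\colon\overline{\CKh}(L_0)\to\bbZ,
 \qquad
 \tau'=\sum_{s\text{ diagonal}}\eta'_s\pi_s,
\]
for certain signs $\eta'_s$.

We claim that $\tau'(\bar z)=\pm1$. View $P_0$ as a cobordism from the trivial arc to $L_0$. Proposition~\ref{prop:E}, applied to $P_0$ and to $V$, gives two zigzags. Joined by $\mu$, they form a zigzag from $\bar\calE(|)=\bbZ$ to itself. Its total filtration shift is $0$, because $z$ is balanced. On $E_2$ it is multiplication by $\pm\tau'(\bar z)$. The spectral sequence of $\bbZ$ is trivial, so the zigzag acts on $H$ by the same integer.

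On $H$, the map $\mu$ is a homogeneous isomorphism of cyclic modules, hence $\pm$ the evident one. The surface $V$ consists of a strip on the main component and, for each closed component of each $T_i$, an annulus joining it to its mirror image. We orient these annuli to match $\hat P$. The orientation of the strip is immaterial, since $X_*=0$. So by Proposition~\ref{prop:E} the zigzag acts on $H$, up to sign, as the abstract surface obtained from $P_0$ by regluing along the closed components. That surface is the disk $\hat P$, which acts as the identity. This proves the claim.

\medskip\noindent
\textbf{The signs.}\quad
Let $s$ and $s'$ be diagonal states that differ only at one crossing and its mirror image. Consider the state in which both of these crossings are $0$--smoothed and all the others are as in $s$. Its homological degree is $-1$, and the only diagonal states that $d$ reaches from it are $s$ and $s'$.

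Every edge map of the reduced cube has a matrix entry $\pm1$, and the forms $\langle\,,\rangle$ are unimodular. So this state has a basis element $b$, with the main circle undotted, such that $\pi_s(d\bar b)=\pm1$. Such a $b$ has bidegree $(-1,1)$. Since $\tau'$ is a chain map,
\[
 \eta'_s\pi_s(d\bar b)+\eta'_{s'}\pi_{s'}(d\bar b)=0.
\]
Applying \eqref{eq:tau} to the boundary $y=db$ gives $\tau(d\bar b)\,[\Sigma]=0$. Together these say that
\[
 (\eta_s\eta'_s-\eta_{s'}\eta'_{s'})\,[\Sigma]=0.
\]
Any two diagonal states are joined by a chain of such steps. So either $\tau=\pm\tau'$, or else $2[\Sigma]=0$ and the signs do not matter. In both cases,
\[
 [\Sigma']=\pm\tau(\bar z)\,[\Sigma]=\pm\tau'(\bar z)\,[\Sigma]=\pm[\Sigma].
 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tube}]
Suppose first that $\partial C\ne\emptyset$. The cobordisms $C$ and $C'$ agree near the boundary. Let $B$ be the ambient ball minus a thin collar. By Lemma~\ref{lem:local} it is enough to compare the classes of $C\cap B$ and $C'\cap B$, and we do this one component at a time. For a component with boundary, apply Proposition~\ref{prop:one}, taking $S$ to be $C_j$ minus a slightly thicker collar. For a closed component, apply Proposition~\ref{prop:closed}.

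If $C$ is closed and non-empty, isotope $C$ and $C'$ so that all of each lies in a ball $B$, except for one common trivial disk on a pair of corresponding components. The parts inside $B$ are bounded by the unknot. By Proposition~\ref{prop:closed} they have the same class up to sign, and Lemma~\ref{lem:local} applies again.
\end{proof}

\section{Two sheets}\label{sec:two}

We now prove Theorem~\ref{thm:two}, setting $h=t=0$ throughout.

\subsection{The annuli}

Let $M\subset S^3$ be an unknotted solid torus, and let $\Lambda\subset\partial M$ be the torus link $T(4,4k+2)$, with $k$ large. It is the closure of the braid $\beta=(\sigma_1\sigma_2\sigma_3)^{4k+2}$. The solid torus $M$ is an $I$--bundle over a M\"obius band $S$, and $\Lambda$ consists of two parallel copies of $\partial S$. Push $M$ into $B^4$ and thicken it to $N=M\times I$. We extend all surfaces in $N$ that are bounded by $\Lambda$ to $\partial B^4$ by one fixed collar.

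A meridian disk of $M$ meets $\Lambda$ in four points. As the disk travels once around $M$, it turns through an odd multiple of $180^\circ$. So any four-ended tangle diagram that is symmetric under the half turn sweeps out a surface in $N$ bounded by $\Lambda$.

The two crossingless matchings $a$ and $b$ sweep out annuli $F_a$ and $F_b$. (Pairs of annuli like these also underlie the examples of~\cite{HKMPS}.) Let $T$ be $a$ with a full twist between its two strands, drawn symmetrically with two crossings. It sweeps out an annulus $P$. The spanning arcs of $P$ and $F_a$ are homotopic rel endpoints and $N$ is aspherical, so $P$ is homotopic to $F_a$ rel boundary.

Apply Proposition~\ref{prop:trace} to $P$, with a single handle. The surface $P_0$ is a fold run backwards. By Lemma~\ref{lem:fold}, its class is a signed sum, over the four states of $T$, of the corresponding flat surfaces. Since the handle is attached with a half turn, the terms that are diagonal for the handle are those whose state is symmetric under the half turn.

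There are two such states: $a$, and $b$ together with a central circle. The circle sweeps out a torus that compresses in $M$, and so contributes a factor $\pm2$. Hence
\begin{equation}\label{eq:two}
 [P]=\pm[F_a]\pm2\,[F_b].
\end{equation}
Theorem~\ref{thm:two} follows from \eqref{eq:two} and the next lemma.

\subsection{Telling them apart}

\begin{lemma}
For large $k$, the classes $[F_a]$ and $[F_b]$ are linearly independent in $\Kh(\Lambda)$.
\end{lemma}

\begin{proof}
Orient the four strands alternately up and down, and call a crossingless diagram \emph{split} if it has no through-strands. We use a theorem of Rozansky~\cite{Ro}; see also~\cite{Wi}. It says that the complex of $k$ right-handed full twists is homotopy equivalent to one that lives in homological degrees $\le0$ and whose terms in degrees $>-m(k)$ are sums of split diagrams, where $m(k)\to\infty$.

The remaining factor $(\sigma_1\sigma_2\sigma_3)^2$ of $\beta$ has six crossings, and it takes every split diagram to a tangle isotopic to a split diagram. So for large $k$, the complex $\Kh(\beta)$ is homotopy equivalent to a complex $\Omega$ in degrees $\le0$ in which $\Omega^0$ and $\Omega^{-1}$ are sums of split diagrams.

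Let $\mathcal H$ be Khovanov's arc algebra on four points~\cite{Kh1}, with idempotents $e_a$ and $e_b$. Regard $\Omega$ as a complex of $\mathcal H$--bimodules, and let $Q$ be the cokernel of $\Omega^{-1}\to\Omega^0$. The group $e_cQe_d$ is the degree $0$ homology of $\beta$ capped off by the matchings $c$ and $d$. That link is a two-component unlink if $c=d$, and an unknot otherwise. So the top quantum degree of $Q$ is free on two generators, $g_a\in e_aQe_a$ and $g_b\in e_bQe_b$.

For a split diagram, the Khovanov group of its braid-like closure is its bimodule modulo commutators. Dividing by commutators is right exact, so the degree $0$ part of $\Kh(\Lambda)$ is $Q/[\mathcal H,Q]$. The quotient map from $e_cQe_c$ is induced by the two saddles along the arcs of $c$. The annulus $F_c$ consists of two disks followed by exactly these saddles, so $[F_c]$ is the image of $\pm g_c$.

Finally, $\mathcal H$ is spanned by $e_a$, $e_b$ and elements that lower the quantum degree. The idempotents commute with $g_a$ and $g_b$. So there are no non-zero commutators in the top quantum degree, and the images of $g_a$ and $g_b$ are independent.
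\end{proof}

\section{Odds and ends}\label{sec:odds}

\subsection{The intermediate surfaces must be smooth}
Hayden and Sundberg \cite[Theorem~1.1]{HS} found pairs of smooth surfaces in $B^4$, of every genus, that are topologically isotopic rel boundary and induce different Khovanov maps. So Theorem~\ref{thm:C0} becomes false if the isotopy may pass through non-smooth surfaces. Conversely, Theorem~\ref{thm:tube} says something new about their examples: neither surface of such a pair can be smoothly isotoped, rel boundary, into a tubular neighbourhood of the other.

\subsection{Limits}
Shrink the two surfaces of such a pair towards the centre of $B^4$, extending them radially to the boundary. Both converge to the cone on their common boundary knot. So $\Kh$ does not extend continuously to all limits of smooth cobordisms. The cone is not locally flat, and we do not know the answer to the following.

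\begin{problem}
Does every locally flat topological cobordism have a $C^0$ neighbourhood in which all smooth cobordisms with the same boundary induce the same map?
\end{problem}

\section{Glossary of notation}

\begin{description}
\item[$\doteq$] homotopic up to sign, \ref{sec:frame}.
\item[{$[\Sigma]$}] the class of a surface in $B^4$, \ref{sec:frame}.
\item[$A$, $R$] the universal Frobenius algebra and its ground ring, \ref{sec:frame}.
\item[$\calA(L)$] the reduced TQFT of the abstract link $L$, \ref{subsec:E}.
\item[$\calE$, $\bar\calE$, $H$] the $E(-1)$ complex, its reduction, and the homology of the reduction, \ref{subsec:E}.
\item[$L_0$, $P_0$] the link and the surface in the $0$--handle, \ref{subsec:trace}.
\item[$T_i$, $\bar T_i$] the tangles in the feet of the $i$th handle, \ref{subsec:trace}.
\item[$\tau$, $\tau'$] the trace and its model, \ref{sec:one}.
\item[$X$] an oriented dot, \ref{sec:frame}.
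\end{description}

\end{document}
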